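# Standard completeness of first-order pseudo-uninorm logic and of its structural extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the propositional logic HpsUL\* is the logic of residuated pseudo-uninorms. We prove that its first-order version is strongly standard complete. The same holds after adding any set of simple structural rules that entails a knotted inequality $x^m\le x^n$ or an identity $x^ny=yx^n$. In particular, every extension of uninorm logic by simple structural rules is strongly standard complete. Two explicit structural rules show that the hypotheses cannot simply be dropped.

## 1. Introduction

### 1.1 Setting

A *chain* is an algebra $(A,\wedge,\vee,\cdot,\backslash,/,1,f,\bot,\top)$ whose lattice order is total with bounds $\bot<\top$, in which $(A,\cdot,1)$ is a monoid, $f$ is an arbitrary element, and
$$ab\le c\iff b\le a\backslash c\iff a\le c/b .$$
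Multiplication is then monotone and preserves existing suprema in each argument.

A chain is *standard* if its ordered set is $[0,1]$, so that its multiplication is a residuated pseudo-uninorm. It is *unit-cyclic* if $ab\le1$ implies $ba\le1$. The unit-cyclic chains are the chains of HpsUL\*, and the commutative chains are those of uninorm logic UL. An embedding is *regular* if it preserves all existing suprema and infima.

A *simple inequality* has the form $u\le t_1\vee\dots\vee t_k$, where $k\geq 1$ and $u,t_1,\dots,t_k$ are possibly empty words in variables. It expresses the structural rule
$$\frac{\Gamma,t_1,\Delta\Rightarrow C\quad\cdots\quad\Gamma,t_k,\Delta\Rightarrow C}{\Gamma,u,\Delta\Rightarrow C}.$$
Every $\{\vee,\cdot,1\}$-equation is equivalent to finitely many simple inequalities. For a set $E$ of inequalities, $\mathcal K(E)$ denotes the class of unit-cyclic chains satisfying $E$.

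Fix a countable first-order language. A *model* $(A,M)$ consists of a chain $A$ and a nonempty set $M$, with the usual interpretation of function symbols and with $A$-valued predicates. Quantifiers are interpreted as infima and suprema, which are required to exist. For a set $T$ of sentences, write $T\vdash_E\varphi$ if $\varphi$ has value $\ge1$ in every model over $\mathcal K(E)$ in which all members of $T$ have value $\ge1$.

By the general chain completeness theorem [5], $\vdash_E$ is derivability in the usual first-order Hilbert calculus for HpsUL\* $+\,E$. Our proofs use only the semantic definition. Propositional logic is the case of nullary predicates.

### 1.2 Previous results

**Pseudo-uninorms.** Every dense chain is unit-cyclic [12]. Wang introduced HpsUL\* and treated its $n$-potent extensions in [13]. The main theorem of [14] is density elimination and standard completeness for propositional HpsUL\*; its proof is corrected in [16]. The strongest result I know is [15, Corollaries 10.5 and 10.7]: every countable unit-cyclic chain embeds into a standard chain, so propositional HpsUL\* is strongly standard complete. An embedding of this kind need not preserve quantifiers or additional axioms.

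**Commutative chains.** Standard completeness is known for UL [11] and first-order UL [4], with algebraic proofs for UL in [3, 7]. It is also known for particular families of structural extensions, namely knotted axioms [1, 3] and a syntactically restricted class of "nonlinear" axioms [2].

**Integral chains.** When $1=\top$, the method of Jenei and Montagna [10] preserves all lattice-ordered monoid equations [12]. Further integral cases are treated in [3].

### 1.3 New results

**Theorem 1.** *Let $E$ be a set of simple inequalities. Suppose that one of the following holds:*

- *(a) $E=\varnothing$;*
- *(b) $\mathcal K(E)$ satisfies $x^m\le x^n$ for some $m\ne n$;*
- *(c) $\mathcal K(E)$ satisfies $x^ny=yx^n$ for some $n\ge1$.*

*Then:*

1. *$T\vdash_E\varphi$ if and only if $\varphi$ holds in every model of $T$ over a standard chain in $\mathcal K(E)$.*
2. *Every countable member of $\mathcal K(E)$ embeds into a standard member of $\mathcal K(E)$. In cases (b) and (c) the embedding can be chosen regular.*

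*In case (b) the words in $E$ may also contain the constant $f$.*

Case (a) of part 1 extends Wang's theorem to first-order logic. Case (a) of part 2 is his embedding theorem, of which we obtain a short new proof along the way.

Cases (b) and (c) place no restriction on the remaining members of $E$. To my knowledge they are new even propositionally, outside the special cases listed above. Taking $n=1$ in (c) covers **every** extension of UL by simple structural rules.

In all these logics the density rule is admissible, even with assumptions and quantifiers. That is, if $p$ is a fresh nullary predicate, then
$$T\vdash_E(\varphi\backslash p)\vee(p\backslash\psi)\vee\chi\quad\text{implies}\quad T\vdash_E(\varphi\backslash\psi)\vee\chi .$$
Indeed, in a standard countermodel to the conclusion, give $p$ a value strictly between those of $\psi$ and $\varphi$.

The next theorem shows that Theorem 1 fails for arbitrary $E$, and that $f$ cannot be allowed in case (c).

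**Theorem 2.** *For each of the following sets $E$, some inequality holds in all dense members of $\mathcal K(E)$ but not in all members. Thus even weak propositional standard completeness fails.*

1. *$E=\{xyz\le x\vee z^2xy^2\vee x^2yz\}$.*
2. *$E=\{xy\le yx,\ xf\le x\vee f\}$, and also $E=\{xy\le yx,\ x(y\wedge f)\le x\vee y\}$.*

The last axiom expresses an analytic sequent rule over UL: from $\Gamma,\Lambda\Rightarrow C$, $\ \Gamma,\Pi\Rightarrow C$ and $\Pi\Rightarrow{}$ (empty succedent), infer $\Gamma,\Lambda,\Pi\Rightarrow C$.

## 2. Filling one gap

A *gap* is a pair $g<h$ with no element strictly between them.

### 2.1 Reduction

Call $(B,N)$ a *faithful extension* of $(A,M)$ if $(A,M)$ is a substructure of it and every sentence with parameters in $M$ has the same value in both. We obtain faithful extensions in three ways.

- Regard $(A,M)$ as a classical two-sorted structure. The statement that a given formula has value $a$ is first-order. Hence classical elementary extensions and elementary substructures of models are models, and the inclusions are faithful.
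- If $A\subseteq B$ is regular, then $(B,M)$ is a faithful extension of $(A,M)$, by induction on formulas.
- The union of a sequence of faithful extensions is a model that faithfully extends each term. The quantifier clauses hold because each instance of a formula, and each proposed bound, appears at some finite stage.

Sections 3–5 prove the following.

**Proposition 3.** *Let $E$ be as in Theorem 1. Let $(A,M)$ be a countable model with $A\in\mathcal K(E)$, and let $g<h$ be a gap of $A$. There is a countable faithful extension $(B,N)$ with $B\in\mathcal K(E)$ in which $g<h$ is not a gap. In cases (b) and (c), one can take $N=M$ and $A\subseteq B$ regular.*

*Proof of Theorem 1 from Proposition 3.* Start with a countable model over $A\in\mathcal K(E)$. Apply Proposition 3 repeatedly, arranging that every gap appearing at any stage is eventually filled. The union is a faithful extension over a countable dense chain $D\in\mathcal K(E)$. In cases (b) and (c), the inclusion $A\subseteq D$ is regular, because a bound in $D$ for a subset of $A$ appears at a finite stage.

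The Dedekind–MacNeille completion of a residuated lattice is a residuated lattice, and the canonical embedding is regular [9]. The completion of $D$ is order-isomorphic to $[0,1]$. Each of its elements is the supremum of the elements of $D$ below it, and multiplication preserves suprema. It therefore inherits unit-cyclicity and $E$. This proves part 2.

If $T\nvdash_E\varphi$, the downward Löwenheim–Skolem theorem gives a countable countermodel. The construction extends it faithfully to a standard one. This proves part 1. ∎

### 2.2 Admissible sets

We use the residuated frame construction [8], applied to densification in [3, 7].

Fix a unit-cyclic chain $A$ and a gap $g<h$. Let $W$ be the monoid obtained by freely adjoining a letter $p$ to the monoid $A$. Its elements are the expressions $a_0pa_1\cdots pa_k$ with $k\ge0$ and $a_i\in A$. Write $w(c)\in A$ for the value of $w$ at $p=c$.

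A set $P\subseteq W$, to be thought of as $\{w:w\le p\}$, is *admissible* if the following hold for all $v,w,x,y,x',y'\in W$.

- **(P1)** $p\in P$ and $h\notin P$. If $w(h)<h$ then $w\in P$, and if $w\in P$ then $w(h)\le h$.
- **(P2)** If $xwy\in P$ and $v(h)<w(h)$, then $xvy\in P$.
- **(P3)** If $x\,v(h)\,y\in P$, then $xvy\in P$.
- **(P4)** If $v(h)=w(h)$ and $xvy,\ x'wy'\in P$, then $xwy\in P$ or $x'vy'\in P$.

It is *continuous* if each set $\{a\in A:xay\in P\}$ is closed under the suprema that exist in $A$.

It *respects* $u\le t_1\vee\dots\vee t_k$ if, for every substitution $\sigma$ of elements of $W$ for variables and all $x,y\in W$,
$$x\sigma(t_j)y\in P\text{ for all }j\quad\Longrightarrow\quad x\sigma(u)y\in P .$$

**Lemma 4.** *If $P$ is admissible, then $A$ embeds into a unit-cyclic chain $B$ in which $g<h$ is not a gap. Every simple inequality, possibly containing $f$, that holds in $A$ and is respected by $P$ holds in $B$. If $P$ is continuous, the embedding is regular. If $A$ is countable, $B$ can be taken countable.*

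*Proof.* Call the following subsets of $W$ *basic*:
$$\hat a=\{w:w(h)\le a\}\quad(a\in A),\qquad\{w:xwy\in P\}\quad(x,y\in W).$$
If $Z$ is basic, so is $\{w:xwy\in Z\}$. Write $v\preceq w$ if every basic set containing $w$ contains $v$. This preorder is compatible with multiplication. It is total by (P2) and (P4).

Let $B$ consist of all intersections of basic sets, and let $\operatorname{cl}$ be the associated closure operator. Members of $B$ are $\preceq$-downsets, so $B$ is totally ordered by inclusion. For $Z\in B$ and $X\subseteq W$, the sets
$$X\backslash Z=\{w:Xw\subseteq Z\},\qquad Z/X=\{w:wX\subseteq Z\}$$
belong to $B$. Hence $\operatorname{cl}(X)\operatorname{cl}(Y)\subseteq\operatorname{cl}(XY)$. Thus $B$ is a residuated chain with product $\operatorname{cl}(XY)$, unit $\operatorname{cl}\{1\}$ and these residuals. Interpret $f$ as $\hat f$.

By (P2) and (P3), $\operatorname{cl}\{a\}=\hat a$. So $a\mapsto\hat a$ is an order embedding and a monoid homomorphism. Also
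$$\hat a\backslash\hat b=\{w:a\,w(h)\le b\}=\widehat{a\backslash b},$$
and similarly for $/$. The bounds are preserved because $\hat\top=W$ and every basic set contains $\bot$.

By (P1), $\hat g\subsetneq P\subsetneq\hat h$. The inclusion $XY\subseteq\hat1$ says that $v(h)w(h)\le1$ for all $v\in X$ and $w\in Y$, so $B$ is unit-cyclic.

The embedding clearly preserves infima. If $P$ is continuous, every basic set containing $S\subseteq A$ contains $\sup S$ when this exists. So suprema are preserved too.

Now let $u\le\bigvee_jt_j$ hold in $A$ and be respected by $P$, and assign $X_i\in B$ to the variables. The value of $u$ is the closure of the set of products obtained by choosing a member of $X_i$ for each occurrence of the $i$th variable. Given such a product, let $\sigma$ select the $\preceq$-largest choice made for each variable, and any member of $X_i$ for a variable absent from $u$. The product is $\preceq\sigma(u)$. A basic set containing the values of all the $t_j$ contains every $\sigma(t_j)$. It therefore contains $\sigma(u)$, and hence the product. So the inequality holds in $B$.

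For countability, pass to the subalgebra generated by $P$ and the image of $A$. ∎

## 3. Case (a): first-order pseudo-uninorm logic

### 3.1 Arrows

A pair $(a,b)\in A^2$ is an *arrow* $k\to l$ if $akb=l$ and there is a pair $(\tilde a,\tilde b)$, called a *return*, such that
$$\tilde aa\le1,\qquad b\tilde b\le1,\qquad\tilde a\,l\,\tilde b=k .$$
In this situation $k=\tilde aakb\tilde b\le\tilde aak\le k$, and similarly on the right. Thus
$$\tilde aak=k=kb\tilde b.\tag{1}$$
Pairs are composed by $(x,y)(a,b)=(xa,by)$.

**Lemma 5.**

1. *$(xa,by)$ is an arrow from $k$ if and only if $(a,b)$ is an arrow from $k$ and $(x,y)$ is an arrow from $akb$.*
2. *If $(a,b)$ is an arrow from $k$ and $c<k$, then $acb<akb$.*
3. *Suppose $(a,b)$ is an arrow $k\to l$, $c\le a$, $d\le b$ and $ckd=l$. Then $(c,d)$ is an arrow $k\to l$, $ck=ak$ and $kd=kb$.*

*Proof.* 1. Returns of the factors give the return $(\tilde a\tilde x,\tilde y\tilde b)$ of the composite. Conversely, let $(s,t)$ be a return of the composite. Then $(sx,yt)$ is a return of $(a,b)$. By unit-cyclicity, $(as,tb)$ is a return of $(x,y)$.

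2. If $acb=akb$, then $k=\tilde aacb\tilde b\le c$.

3. The same return works. Monotonicity gives $ckb=l=akb$, so $ck=ak$ by (1). The other equality is symmetric. ∎

Let $\Sigma$ be the set of arrows $h\to h$. Call $a\ne\bot$ a *limit* if it has no immediate predecessor. A set $Q\subseteq\Sigma$ is *good* if it satisfies the following three conditions.

- **(Q1)** $(1,1)\in Q$, and $Q$ is downward closed in $\Sigma$ for the coordinatewise order.
- **(Q2)** For arrows $G,G':h\to m$ and $F,F':m\to h$, if $FG,F'G'\in Q$, then $FG'\in Q$ or $F'G\in Q$.
- **(Q3)** If $(a,b)\in\Sigma\setminus Q$ and $a$ is a limit, then $(c,b)\in\Sigma\setminus Q$ for some $c<a$. The same holds in the second coordinate.

We will also need a fourth condition.

- **(Q4)** If $ahb=h$, $(a,b)\notin\Sigma$ and $a$ is a limit, then some $c<a$ satisfies $chb=h$ and $(c,b)\notin Q$. The same holds in the second coordinate.

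All four conditions are first-order in $(A,Q,h)$.

**Lemma 6.** *If $Q$ is good, then*
$$P=\{w:w(h)<h\}\cup\{\alpha p\beta:\alpha,\beta\in W,\ (\alpha(h),\beta(h))\in Q\}$$
*is admissible. If $Q$ also satisfies (Q4), then $P$ is continuous.*

*Proof.* To an occurrence of $p$, displayed as $\alpha p\beta$, attach the pair $(\alpha(h),\beta(h))$. Call the occurrence a *witness* if its pair is in $Q$.

Condition (P1) is clear. For (P3), replacing $v(h)$ by $v$ changes neither the value at $h$ nor the pairs of the existing occurrences.

For (P2), we may assume that $xvy$ and $xwy$ both have value $h$ at $h$. A witness in $xwy$ cannot lie in $w$. Otherwise $(x(h),y(h))$ would be an arrow from $w(h)$ by Lemma 5(1), contradicting Lemma 5(2). So it lies in $x$ or $y$. It remains a witness in $xvy$ by Lemma 5(3) and (Q1).

Suppose (P4) fails. Then all four words have value $h$ at $h$. The witness in $xvy$ lies in $v$, since otherwise it would also be a witness in $xwy$. Similarly, the witness in $x'wy'$ lies in $w$. By Lemma 5(1), their pairs factor as $FG$ and $F'G'$ through $m=v(h)=w(h)$, where $F=(x(h),y(h))$ and $F'=(x'(h),y'(h))$. Now (Q2) supplies a witness in $xwy$ or $x'vy'$, a contradiction.

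Assume (Q4), and put $\bar Q=Q\cup\{(a,b):ahb<h\}$. This is a downset of $A^2$. If $(a,b)\notin\bar Q$ and $a$ is a limit, then $(c,b)\notin\bar Q$ for some $c<a$. This follows from preservation of suprema when $ahb>h$, and from (Q3) or (Q4) when $ahb=h$. The same holds for $b$. Hence $\bar Q$ is closed under existing suprema in each coordinate.

If $x,y\in A$, then $\{a:xay\in P\}=\{a:xay\le g\}$ is closed under suprema. Otherwise, $xay\in P$ exactly when some occurrence of $p$ in $x$ or $y$ has its pair in $\bar Q$. Each occurrence defines a downset of values of $a$ that is closed under suprema. The union of finitely many downsets of a chain is one of them, so $P$ is continuous. ∎

The set $Q=\Sigma$ is good. Lemmas 4 and 6, followed by iteration and completion, therefore already give Wang's embedding theorem. For first-order logic we need (Q4), which we obtain in an elementary extension.

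### 3.2 The ultrapower step

Let $A$ be countable. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and let $A^*\supseteq A$ be the ultrapower. Write $\Sigma^*$ for its set of arrows $h\to h$. The phrase "almost all" and the notation $\lim_i$ refer to $\mathcal U$.

**Lemma 7.** *For every good $Q\subseteq\Sigma$ there is a good $Q'\subseteq\Sigma^*$ such that $Q'\cap A^2=Q$ and (Q4) holds in $(A^*,Q')$ for all pairs $(a,b)\in A^2$.*

*Proof.* For $k,l\in A$ put
$$L(k,l)=\{a\in A:ak=l,\text{ and }\tilde aa\le1,\ \tilde al=k\text{ for some }\tilde a\in A\}.$$
We again call $\tilde a$ a return. Directly from the definition and unit-cyclicity:

- returns of elements of $L(k,l)$ lie in $L(l,k)$;
- $L(m,l)L(k,m)\subseteq L(k,l)$ and $L(k,l)\subseteq L(kd,ld)$;
- if $c\le a\in L(k,l)$ and $ck=l$, then $c\in L(k,l)$.

For $z\in A^*$ and nonempty $C\subseteq A$, define $\operatorname{pos}(z,C)$ to be $1$ if $z$ is strictly above all of $C$, $-1$ if it is strictly below all of $C$, and $0$ otherwise.

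**Step 1.** *If $u\in L(k,m)$ and $L(m,l)\ne\varnothing$, then*
$$\operatorname{pos}(zu,L(k,l))=\operatorname{pos}(z,L(m,l))\qquad(z\in A^*).\tag{2}$$

If $c\in L(m,l)$ bounds $z$ from below or above, then $cu\in L(k,l)$ bounds $zu$ on the same side.

Conversely, let $c\in L(k,l)$. If $zu\ge c$, then $z\ge zu\tilde u\ge c\tilde u\in L(m,l)$. If $zu\le c$, then $z\le c/u$, and it suffices to show that $c/u\in L(m,l)$. Since $c\tilde u\le c/u$,
$$l=c\tilde um\le(c/u)m=(c/u)uk\le ck=l .$$
Moreover $\tilde c(c/u)u\le1$, so $u\tilde c(c/u)\le1$. As $u\tilde cl=m$, the element $u\tilde c$ is a return of $c/u$.

**Step 2. Definition of $Q'$.** For $(a,b)\in\Sigma^*$, with $a$ represented by $(a_i)$, put
$$\lambda(a,b)=\lim_i\operatorname{pos}\bigl(a,L(h,a_ih)\bigr)\in\{-1,0,1\}.$$
By (1), $a_i\in L(h,a_ih)$ for almost all $i$, so this is well defined. It depends only on $a$, and it is $0$ if $a\in A$.

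Define $\rho(a,b)$ from $b$ in the same way, using the opposite multiplication. Every statement about $\lambda$ below has a mirror image for $\rho$.

Let $Q^*$ be the ultrapower of $Q$, which is good by Łoś's theorem. Put a pair of $\Sigma^*$ into $Q'$ when

- $(\lambda,\rho)$ is lexicographically smaller than $(0,0)$, or
- $(\lambda,\rho)=(0,0)$ and the pair is in $Q^*$.

Then $Q'\cap A^2=Q$. By Lemma 5(3), comparable members of $\Sigma^*$ use the same sets $L(h,a_ih)$ for almost all $i$. So $\lambda$, and likewise $\rho$, is monotone. This gives (Q1).

**Step 3. Condition (Q2).** Let $G,G':h\to m$ and $F,F':m\to h$ be arrows of $A^*$. We claim that
$$\lambda(FG),\lambda(F'G')\le0\le\lambda(FG'),\lambda(F'G)\quad\Longrightarrow\quad\text{all four are }0.\tag{3}$$

Write $G=(v,w)$ and $F=(x,y)$, and fix representing sequences. For almost all $i$, choose a return $(\tilde v_i,\tilde w_i)$ of $(v_i,w_i):h\to m_i$, and put
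$$z_i=v\tilde v_i\in A^*,\qquad D_i=L(m_i,x_im_i).$$
Right multiplication by $w_i$ takes $v_ih$ to $m_i$, and right multiplication by $\tilde w_i$ takes it back. Hence $D_i=L(v_ih,x_iv_ih)$. Applying (2) with $u=\tilde v_i\in L(v_ih,h)$ gives
$$\lambda(FG)=\lim_i\operatorname{pos}(xv,L(h,x_iv_ih))=\lim_i\operatorname{pos}(xz_i,D_i).$$
Here $z_i$ depends only on $G$, while $x$ and $D_i$ depend only on $F$. Define $z_i'$ from $G'$, and $x',D_i'$ from $F'$. The corresponding formula holds for all four composites.

By symmetry, assume $z_i\le z_i'$ for almost all $i$. The hypothesis of (3) gives
$$0\le\lambda(F'G)\le\lambda(F'G')\le0 .$$
Thus, for almost all $i$, there are $c,d\in D_i'$ with $c\le x'z_i$ and $x'z_i'\le d$. From $\tilde dx'z_i'\le1$ we get $z_i'\tilde dx'\le1$. Therefore
$$z_i'\tilde dc\le z_i'\tilde dx'z_i\le z_i .$$
Since $\tilde dc\in L(m_i,m_i)$, equation (2) yields
$$\operatorname{pos}(xz_i',D_i)=\operatorname{pos}(xz_i'\tilde dc,D_i)\le\operatorname{pos}(xz_i,D_i).$$
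So $0\le\lambda(FG')\le\lambda(FG)\le0$, proving (3).

If (Q2) failed for $Q'$, then (3) would force $\lambda=0$ on all four composites. Its mirror image would then force $\rho=0$ on them. This contradicts (Q2) for $Q^*$.

**Step 4. Condition (Q3).** The ultrapower is $\aleph_1$-saturated and $A$ is countable. Hence, for every limit $a\in A^*$, there is $a^-<a$ strictly above every element of $A$ that is smaller than $a$.

Let $(a,b)\in\Sigma^*\setminus Q'$, with $a$ a limit. We have $h=\sup_{c<a}chb$, and $h$ has the immediate predecessor $g$. So $chb=h$ for all sufficiently large $c<a$. For these $c$, Lemma 5(3) gives $(c,b)\in\Sigma^*$ and $ch=ah$.

Take such a $c\ge a^-$. It compares in the same way as $a$ with every element of $A\setminus\{a\}$. Thus $c$ and $a$ have the same position relative to $L(h,a_ih)$, unless $a$ is the least element of that set.

That exception cannot occur. If $a\in L(h,a_ih)$, then $a\in A$, and elementarity gives $c_0<a$ in $A$ with $c_0h=ah$. This $c_0$ also lies in $L(h,a_ih)$.

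Therefore $(c,b)$ and $(a,b)$ have the same $\lambda$ and $\rho$ for all sufficiently large $c<a$. If $(\lambda,\rho)\neq(0,0)$, then $(c,b)\notin Q'$. If $(\lambda,\rho)=(0,0)$, the same conclusion holds for sufficiently large $c$, by (Q3) and (Q1) for $Q^*$. The second coordinate is treated identically.

**Step 5. Condition (Q4) for pairs in $A^2$.** Let $a,b\in A$, with $ahb=h$, $(a,b)\notin\Sigma$ and $a$ a limit. Put $c=a^-$. Some $c_0<a$ in $A$ satisfies $c_0hb=h$, so $chb=h$. If $(c,b)\notin\Sigma^*$, we are done.

Otherwise let $(\tilde c,\tilde b)$ be a return. Then $hb\tilde b=h$, so $ch=ah\in A$ and
$$\lambda(c,b)=\operatorname{pos}(c,L(h,ah)).$$
Suppose $c\le d\in L(h,ah)$. The choice of $c$ gives $a\le d$. Then $(\tilde d,\tilde b)$ is a return of $(a,b)$ in $A^*$. By elementarity $(a,b)\in\Sigma$, a contradiction. Hence $\lambda(c,b)=1$, and $(c,b)\notin Q'$.

In the second coordinate, the same argument gives $\rho=1$, while $\lambda=0$ because $a\in A$. Again the pair is outside $Q'$. ∎

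*Proof of Proposition 3 in case (a).* Start with $(A_0,M_0)=(A,M)$ and $Q_0=\Sigma$. Given a countable $(A_n,M_n)$ with a good set $Q_n$, equip its ultrapower with the set $Q'$ of Lemma 7. Let $(A_{n+1},M_{n+1},Q_{n+1})$ be a countable elementary substructure of this expansion containing $A_n$ and $M_n$.

The models $(A_n,M_n)$ form an elementary chain. Each $Q_{n+1}$ is good, restricts to $Q_n$, and satisfies (Q4) for pairs from $A_n$. Being an arrow and being a limit are absolute along an elementary chain. Hence $\bigcup_n Q_n$ satisfies (Q1)–(Q4) in the union $(A_\omega,M_\omega)$.

Lemmas 6 and 4 give a regular embedding of $A_\omega$ into a countable unit-cyclic chain $B$ that fills the gap. Take $(B,M_\omega)$. ∎

## 4. Case (b): knotted extensions

Here we test words at both ends of the gap. The hypothesis needed is
$$xahby=h\quad\Longrightarrow\quad ahb=h\qquad(a,b,x,y\in A).\tag{J}$$

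**Lemma 8.** *If $A$ is unit-cyclic and satisfies (J), then*
$$P=\{w:w(h)\le h\text{ and }w(g)\le g\}$$
*is admissible and continuous. It respects every simple inequality valid in $A$, including those containing $f$.*

*Proof.* Evaluations at $g$ and $h$ are monoid homomorphisms fixing $A$. This gives continuity and the statement about inequalities. Conditions (P1) and (P3) follow from $w(g)\le w(h)$. Condition (P4) follows by comparing $v(g)$ with $w(g)$.

For (P2), we first prove
$$ag=ah=ch=h\quad\Longrightarrow\quad acg=h.\tag{4}$$
Since $ccag=h>g$, we have $cca>1$, and hence $cac>1$. If $acg\le g$, then $g\le cacg\le cg$, so $acg\ge ag=h$, a contradiction. Thus $h\le acg\le ach=h$.

Now suppose $xwy\in P$, $v(h)<w(h)$ and $xvy\notin P$. Put $a=x(g)$ and $b=y(g)$. Since $(xvy)(h)\le h$, the failure occurs at $g$. Therefore
$$h\le a\,v(g)\,b\le a\,w(h)\,b\le(xwy)(h)\le h .$$
On the other hand $a\,w(g)\,b\le g$. So $w=c_0pc_1\cdots pc_k$ with $k\ge1$, and
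$$ac_0hc_1\cdots hc_kb=h .$$
By (J), every segment of this product containing a displayed $h$ equals $h$. In particular $w(h)=h$, $c_0h=h$ and $hc_i=h$ for $i\ge1$. Also $ahb=h$, so $ah=h=hb$ by (J).

Since $v(g)\le v(h)\le g$, we have $agb\ge h$. If $ag\le g$, this forces $gb=h$. So $ag=h$ or $gb=h$. By left–right symmetry, assume $ag=h$.

Then $ac_0g=h$ by (4). If $k\ge2$, then $hh=hc_1h=h$, and (4) gives $hg=ahg=h$. Multiplying out from the left, in either case we obtain
$$a\,w(g)\,b=(ac_0g)c_1g\cdots gc_kb=h,$$
a contradiction. ∎

Call $(s,r)\in A^2$ a *balanced pair* if
$$s^{j+1}r^j>1\ge s^jr^{j+1}\qquad\text{for all }j\ge0 .$$
Any product of $i$ copies of $s$ and $j$ copies of $r$ lies between $s^ir^j$ and $r^js^i$, because $sr$ and $rs$ are comparable. By unit-cyclicity, whether it is $\le1$ depends only on $i$ and $j$.

**Lemma 9.** *If a unit-cyclic chain has a balanced pair, every simple inequality (without $f$) valid in it is valid in $(\mathbb Z,\max,+,0)$.*

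*Proof.* Give $s$ degree $1$ and $r$ degree $-1$. Since $s>1\ge r$, words in $s,r$ of positive degree are $>1$, and those of negative degree are $\le1$.

Suppose $u\le\bigvee_jt_j$ fails in $\mathbb Z$ at integers $k_i$. Substitute a word of degree $2k_i$ for the $i$th variable. Then $\deg u\ge\deg t_j+2$ for all $j$. For a word $z$ of degree $1-\deg u$, we get $uz>1\ge t_jz$ for all $j$. So the inequality fails in the chain. ∎

*Proof of Proposition 3 in case (b).* By Lemmas 4 and 8, it suffices to prove (J).

The inequality $x^m\le x^n$ fails in $\mathbb Z$, so $A$ has no balanced pair. Put $N=\min(m,n)$. The equality $z^{N+1}=z^N$ holds for every $z>1$ if $m>n$, and for every $z<1$ if $m<n$.

First, $chd=h$ implies $ch=h=hd$. If $c,d$ are both $\ge1$ or both $\le1$, this follows from monotonicity. Otherwise one of them has stabilizing powers, and by symmetry we may assume $c^{N+1}=c^N$. Then
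$$ch=c^{N+1}hd^N=c^Nhd^N=h,\qquad hd=chd=h .$$

Second, $xah=h$ implies $ah=h$. Put $k=ah$. Then $a(xa)^jh=k$ and $x(ax)^jk=h$ for all $j$. If $k>h$, the pair $(a,x)$ is balanced. If $k<h$, the pair $(x,a)$ is balanced. So $k=h$. Symmetrically, $hby=h$ implies $hb=h$.

If $xahby=h$, the first observation gives $xah=h=hby$. The second gives $ah=h=hb$, proving (J). ∎

## 5. Case (c): central powers

Suppose $A$ satisfies $x^ny=yx^n$, and put $\phi(a)=a^n$. The element $(ab)^n$ lies between $a^nb^n$ and $b^na^n$, which are equal. So $\phi$ is a monotone monoid homomorphism into the centre of $A$, and $\phi(a)\le1$ if and only if $a\le1$. We obtain two facts.

- **(C1)** Whether a product is $\le1$ does not depend on the order of its factors.
- **(C2)** If $acb>c$, then $ab>1$. If $acb<c$, then $ab\le1$.

For (C2), iterate the strict inequality and use $a^ncb^n=\phi(ab)c$.

Define $P$ as follows. An element of $A$ is in $P$ if and only if it is $\le g$. For words containing $p$, put
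$$\alpha p\beta\in P\iff\alpha(h)\beta(h)\le1 .$$
By (C1), the choice of occurrence does not matter. In the commutative case this is the algebraic form of the usual density elimination substitution [4, 11]; see [3, 7]. Theorems of alternatives were applied to densifiability in [6], and we use a related convexity argument below.

**Lemma 10.** *This set $P$ is admissible and continuous. It respects every simple inequality valid in both $A$ and $(\mathbb Z,\max,+,0)$.*

*Proof.* Condition (P1) follows from (C2). If $x$ or $y$ contains $p$, then $xwy\in P$ is equivalent to $c\,w(h)\,d\le1$ for fixed $c,d\in A$. For such contexts, (P2), (P3) and continuity are immediate, and the context cannot occur in a failure of (P4).

It remains to consider contexts in $A$. Here (P3) follows from (P1), and continuity follows from residuation.

Suppose (P2) fails. Then $x\,v(h)\,y\ge h$, so $w$ contains $p$. Write $w=\alpha p\beta$, $a=\alpha(h)$ and $b=\beta(h)$. From $xaby\le1$ we get $(ax)(yb)\le1$. By (C2),
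$$w(h)=ahb\le ax\,v(h)\,yb\le v(h),$$
a contradiction.

Suppose (P4) fails. All four words have value $h$ at $h$, so both $v$ and $w$ contain $p$. Delete one occurrence of $p$ from each and evaluate at $h$, obtaining $v^\circ,w^\circ\in A$. Then
$$xv^\circ y\le1<xw^\circ y,\qquad x'w^\circ y'\le1<x'v^\circ y'.$$
This gives $v^\circ<w^\circ<v^\circ$, which is impossible.

Now let $u\le\bigvee_jt_j$ hold in $A$ and in $\mathbb Z$. Put $U=x\sigma(u)y$ and $T_j=x\sigma(t_j)y$, with $x,y\in W$, and suppose that every $T_j$ is in $P$.

By (C2), each $w\in P$ satisfies $w(g)\le g$. If $U$ does not contain $p$, then $U=U(g)\le\max_jT_j(g)\le g$, so $U\in P$.

Assume that $U$ contains $p$. Let $d(w)$ count the occurrences of $p$ in $w$, and put $c(w)=\phi(w(1))$ and $H=\phi(h)$. For $d(w)\ge1$,
$$w\in P\iff c(w)H^{d(w)-1}\le1 .$$
If $w\in P$ and $d(w)=0$, then $c(w)\le H$.

The vector of variable multiplicities of $u$ is a rational convex combination of those of the $t_j$. Otherwise a separating linear functional, which can be chosen integral, would refute the inequality in $\mathbb Z$. Hence there is a list $S_1,\dots,S_N$ of the $T_j$, with $N\ge1$ and repetitions allowed, such that
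$$c(U)^N=\prod_lc(S_l),\qquad Nd(U)=\sum_ld(S_l).$$
Bounding $c(S_l)$ by $H$ whenever $d(S_l)=0$, we get
$$\bigl(c(U)H^{d(U)-1}\bigr)^N=H^{\sum_ld(S_l)-N}\prod_lc(S_l)\le\prod_{l:\,d(S_l)\ge1}c(S_l)H^{d(S_l)-1}\le1 .$$
So $c(U)H^{d(U)-1}\le1$, and $U\in P$. ∎

*Proof of Proposition 3 in case (c).* If $A$ has a balanced pair, then $E$ holds in $\mathbb Z$ by Lemma 9. Apply Lemmas 10 and 4.

Suppose $A$ has no balanced pair. Let $xahby=h$ and put $k=ahb$. For all $j$,
$$(ax)^ja\,h\,b(yb)^j=k,\qquad(xa)^jx\,k\,y(by)^j=h .$$
By (C1) and (C2), the pair $(ab,xy)$ is balanced if $k>h$, and $(xy,ab)$ is balanced if $k<h$. So $k=h$. Thus (J) holds, and Lemmas 8 and 4 apply. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Let $S$ be a finite totally ordered unit-cyclic monoid, and let $I$ be a nonempty two-sided ideal of $S$. Order the submonoid
$$(\{0\}\times S)\cup(\mathbb Z\times I)\subseteq\mathbb Z\times S$$
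lexicographically, and call the first coordinate the *level*. Adjoin bounds $\bot,\top$, with $\bot$ absorbing everything and $\top$ absorbing everything except $\bot$. Call the result $A(S,I)$.

Multiplication is monotone and unit-cyclic. The elements other than the bounds have order type $\mathbb Z$, and multiplication by one of them shifts levels by a constant. It follows that the order is complete and that multiplication preserves all suprema. Hence $A(S,I)$ is residuated.

### Part 1

Let $S=\{b<1<e<c_0<c_1<c_2<\infty\}$ have the following multiplication, read as row times column.

| | $b$ | $1$ | $e$ | $c_0$ | $c_1$ | $c_2$ | $\infty$ |
|---|---|---|---|---|---|---|---|
| $b$ | $b$ | $b$ | $e$ | $c_0$ | $c_0$ | $c_0$ | $\infty$ |
| $1$ | $b$ | $1$ | $e$ | $c_0$ | $c_1$ | $c_2$ | $\infty$ |
| $e$ | $e$ | $e$ | $e$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |
| $c_0$ | $c_0$ | $c_0$ | $c_0$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |
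| $c_1$ | $c_1$ | $c_1$ | $c_2$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |
| $c_2$ | $c_2$ | $c_2$ | $c_2$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |
| $\infty$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ | $\infty$ |

The monoid $S_0=\{b,1,e\}$ has commuting left and right actions on $S\setminus S_0$, both fixing $\infty$. Every product of two elements outside $S_0$ is $\infty$. This proves associativity.

The table is monotone. A product is $\le1$ exactly when both factors lie in $\{b,1\}$, so $S$ is unit-cyclic. The set $I=\{e,c_0,c_2,\infty\}$ is an ideal. Interpret $f$ arbitrarily.

We check that $A(S,I)$ satisfies
$$xyz\le x\vee z^2xy^2\vee x^2yz.\tag{5}$$
If some variable is a bound, then $xyz=z^2xy^2$. Otherwise consider the level of $yz$. If it is negative, then $xyz<x$. If it is positive, then $xyz<z^2xy^2$. If it is zero, there are three cases.

- If $x\notin\mathbb Z\times I$, then $x\le x^2$, so $xyz\le x^2yz$.
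- If $x\in\mathbb Z\times I$ and the second coordinates of $y,z$ lie in $S_0$, then $xyz=x$.
- In the remaining case, $z^2xy^2$ has second coordinate $\infty$ and the same level as $xyz$.

Now abbreviate $q=vdz$ and $y=wd$, where $v,w,d,z$ are variables. Every dense chain satisfying (5) satisfies
$$q\le(v/w)\vee z^2qy^2\vee q^2yz.\tag{6}$$
Otherwise choose $x$ strictly between the right side and $q$. Then $xw>v$, so $xyz\ge vdz=q>x$. However,
$$z^2xy^2\le z^2qy^2<x,\qquad x^2yz\le q^2yz<x,$$
contradicting (5).

In $A(S,I)$ take $v=(0,c_1)$, $w=(1,e)$, $d=(-1,e)$ and $z=(0,b)$. Then
$$q=(-1,c_2),\qquad v/w=z^2qy^2=(-1,c_0),\qquad q^2yz=(-2,\infty).$$
So (6) fails.

### Part 2

Take $S=\{1<e\}$ with $e^2=e$, $I=\{e\}$ and $f=(0,e)$. The chain $A(S,I)$ is commutative, and $xf=x$ for every $x$ other than the unit. Hence it satisfies $x(y\wedge f)\le x\vee y$. Taking $y=f$ in this axiom gives $xf\le x\vee f$.

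Every dense chain satisfying $xf\le x\vee f$ satisfies
$$w\backslash f\le(1/w)\vee f.\tag{7}$$
Otherwise put $d=w\backslash f$ and choose $x$ with $(1/w)\vee f<x<d$. Then $xw>1$, so
$$d\le xwd\le xf\le x\vee f=x,$$
a contradiction.

For $w=(-1,e)$ in $A(S,I)$, we have $w\backslash f=(1,e)$ and $1/w=f=(0,e)$. So (7) fails. ∎
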